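\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
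\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}

\title{Rank-two Brill--Noether loci and $K3$ sections of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperplane section of a general $K3$ surface of genus $g=2k$ carries a stable rank-two bundle with canonical determinant and $k+2$ sections. The problem of whether this bundle detects the surface goes back to work of Mukai and Voisin. We solve its local form in every even genus $g\ge 10$. The locus of $K3$ sections is an irreducible component of the corresponding rank-two Brill--Noether locus in $\cM_g$, and the two loci are smooth and equal near every smooth hyperplane section of a very general $K3$ surface. We also prove that, for every $k\ge4$, the ideal of a very general $K3$ surface of genus $2k$ is generated by the Pl\"ucker quadrics of $\Gr_2(\CC^{k+2})$, so that the surface is a linear section of this Grassmannian. Both results come from a computation with the universal bundle on a rational cuspidal curve.
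\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K3$ section} of genus $g$ is a smooth curve of genus $g$ that lies on a $K3$ surface as an ample divisor with primitive class. The closure of the set of $K3$ sections is an irreducible subvariety $\cK_g\subseteq\cM_g$, which is proper for $g=10$ and $g\ge 12$. One would like to recognize its points from the geometry of the curve alone. Wahl \cite{Wa} proved that the Gaussian map $\bigwedge^2H^0(\omega_C)\to H^0(\omega_C^3)$ of a $K3$ section is never surjective. Arbarello, Bruno and Sernesi \cite{ABS17} showed that this property characterizes $K3$ sections and their limits among Brill--Noether--Petri curves of genus at least $12$.

A second necessary condition comes from vector bundles. Let $g=2k$, and let $S$ be a $K3$ surface whose Picard group is generated by the class of $C$. Then $S$ carries a rigid rank-two bundle whose restriction to $C$ is stable, has canonical determinant and has $k+2$ sections \cite{La,Mu89,V92}. Therefore $\cK_g$ is contained in the closed subset
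\[
\cB_g:=\left\{[C]\in\cM_g:\ \begin{array}{l}\text{there is a semistable rank-two bundle $F$ on $C$}\\ \text{with $\det F\cong\omega_C$ and $h^0(F)\ge k+2$}\end{array}\right\}.
\]
Voisin \cite{V92} observed that such a bundle prevents the quadratic normality of $\omega_C\otimes A^{-1}$, where $A$ is a pencil of minimal degree $k+1$. She proved that, on a Brill--Noether--Petri curve, the non-surjectivity of the Wahl map already forces this failure. On these curves, belonging to $\cB_g$ is thus a priori the weaker of the two conditions.

In low genus the bundle is known to remember the surface. Mukai used it to realize the general $K3$ surface of genus $8$ or $10$ as a linear section of a Grassmannian \cite{Mu88}, see also \cite{BKM}. Building on \cite{CU,V92}, Farkas and Popa \cite{FP} described the divisor $\cK_{10}$ as a rank-two Brill--Noether locus. In higher genus, Mukai's program \cite{ABS14,Fe} reconstructs the surface from vector bundles on the curve, but it starts from a curve that is already known to lie on a $K3$ surface. This leaves the following converse problem.

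\begin{ques}\label{q:global}
Let $g$ be even. Does every Brill--Noether--Petri curve in $\cB_g$ belong to $\cK_g$?
\end{ques}

The subject of this paper is its local form.

\begin{ques}\label{q:local}
Let $g$ be even. Is $\cK_g$ an irreducible component of $\cB_g$? More precisely, if a general $K3$ section is deformed together with its rank-two bundle and all the sections of that bundle, does it stay on a $K3$ surface?
\end{ques}

To our knowledge, Question \ref{q:local} has not been answered in any even genus $g\ge 14$. For $g\ge18$ the dimension of $\cK_g$ exceeds the expected dimension of $\cB_g$, by an amount that grows quadratically with $g$ (Remark \ref{rem:excess}). Parity also matters. The analogous bundles on $K3$ sections of genus $13$ have $8$ sections, and a general curve of genus $13$ carries such bundles as well \cite{FJP}.

We answer Question \ref{q:local} affirmatively for all even $g\ge 10$ in Theorem \ref{thm:main}. We prove that every smooth hyperplane section of a very general $K3$ surface has a Zariski neighborhood in $\cM_g$ in which $\cB_g$ is smooth and consists exactly of $K3$ sections. We do not exclude other components of $\cB_g$, and so we do not settle Question \ref{q:global}.

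\medskip

The paper is organized as follows. In Section \ref{sec:prelim} we attach four linear maps to a rank-two bundle, and we recall the relation between these bundles, minimal pencils and $K3$ surfaces.

In Section \ref{sec:cusp} we map a rational curve with $2k$ cusps to a Grassmannian by means of the Wronskian and study the pullback of the universal bundle. The main point is Proposition \ref{prop:gauss}. There the torsion differentials at the cusps supply as many independent obstructions to deforming the sections as the codimension of $\cK_g$.

In Section \ref{sec:smoothing} we show that the cuspidal curve, together with its bundle, is a limit of $K3$ sections. This transfers the computation to $K3$ surfaces, see Theorem \ref{thm:good}.

Section \ref{sec:linear} contains a first application. A very general $K3$ surface of any even genus $g\ge8$ is, ideal-theoretically, a linear section of $\Gr_2(\CC^{k+2})$, see Theorem \ref{thm:linear}. In Section \ref{sec:BN} we bound the tangent space of the Brill--Noether locus and prove Theorem \ref{thm:main}.

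\medskip

The ground field is $\CC$. The following conventions are in force.
\begin{itemize}
\item[-] The genus is $g=2k$ with $k\ge4$. We regard $\cM_g$ as a stack.
\item[-] A smooth curve is \emph{Brill--Noether general} if $h^0(A)\,h^1(A)\le g$ for every line bundle $A$ on it.
\item[-] A \emph{subbundle} is a subsheaf with locally free quotient.
\item[-] \emph{Very general} means outside a countable union of proper closed subsets.
\item[-] We put $c_8=0$, $c_{10}=1$, $c_{12}=3$, and $c_g=2g-22$ for $g\ge14$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Four linear maps attached to a rank-two bundle}
Let $F$ be a rank-two bundle on an integral projective variety $X$, and put $V=H^0(X,F)$. We view elements of $\Sym^2V$ as symmetric tensors $\theta=\sum\theta_{ij}s_i\otimes s_j$. The \emph{determinant map} and the \emph{Petri map} are the natural maps
\[
d_F:\textstyle\bigwedge^2V\longrightarrow H^0(\det F),\qquad \mu_F:\Sym^2V\longrightarrow H^0(\Sym^2F).
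\]
The \emph{Gaussian map} is
\[
\gamma_F:\ker(\mu_F)\longrightarrow H^0(\Omega_X\otimes\det F),\qquad \theta\longmapsto\textstyle\sum\theta_{ij}\,s_i\wedge\nabla s_j,
\]
where $\Omega_X$ is the sheaf of K\"ahler differentials and $\nabla$ is any local connection on $F$. Two connections differ by an $\cO_X$-linear map, and $\sum\theta_{ij}s_i\otimes s_j$ vanishes in $F\otimes F$, so $\gamma_F$ is well defined. If $s_i=a_ie_1+b_ie_2$ in a local frame, then $\sum\theta_{ij}a_ib_j=0$, and hence
\begin{equation}\label{eq:gamma}
\gamma_F(\theta)=2\textstyle\sum\theta_{ij}\,a_i\,db_j\otimes(e_1\wedge e_2).
\end{equation}
Finally, writing $d_{ij}=d_F(s_i\wedge s_j)$, the \emph{Pl\"ucker map} is
\[
\pi_F:\textstyle\bigwedge^4V\longrightarrow\Sym^2H^0(\det F),\qquad s_1\wedge\dots\wedge s_4\longmapsto d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}.
\]
Its image consists of quadrics that vanish on $X$.

As in \cite{AS}, we denote by $\GG(F)$ the linear section $\Gr_2(V)\cap\PP(\ker d_F)$. Its points are the two-dimensional spaces of sections that generate a subsheaf of rank one. For smooth $X$, the next lemma follows from \cite[Section 3]{AS}, see also \cite[Proposition 6.1]{AFRS}. We need it on singular curves too.

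\begin{lem}\label{lem:finite}
Assume that $\GG(F)$ is finite. If a line bundle $A$ with $h^0(A)\ge2$ admits a non-zero map to $F$, then $h^0(A)=2$ and $h^0(F\otimes A^{-1})=1$.
\end{lem}

\begin{proof}
A non-zero map $A\to F$ embeds $\Gr_2(H^0(A))$ in $\GG(F)$, so $h^0(A)=2$. Suppose that two non-zero maps send $H^0(A)$ onto the same subspace of $V$. Then they differ by a rational function $f$ with $fH^0(A)=H^0(A)$. Multiplication by $f$ has an eigenvector, so $f$ is constant. Hence $\PP H^0(F\otimes A^{-1})$ injects into the finite set $\GG(F)$.
\end{proof}

It is convenient to give a name to the properties that we are going to verify.

\begin{defn}\label{def:good}
Let $C$ be an integral projective curve of arithmetic genus $g=2k$ with planar singularities. A rank-two bundle $F$ on $C$ with $\det F\cong\omega_C$ and $h^0(F)=k+2$ is \emph{good} if
\begin{itemize}
\item[(a)] $\GG(F)$ is finite;
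\item[(b)] $\rk\mu_F\ge 3g-3$;
\item[(c)] $\rk\mu_F+\rk\gamma_F\ge 3g-3+c_g$;
\item[(d)] $\rk\pi_F\ge\binom{g-2}{2}$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:open}
Let $f:\cC\to B$ be a flat projective family of such curves over a smooth connected curve $B$. Let $\cF$ be a rank-two bundle on $\cC$ with $\det\cF\cong\omega_{\cC/B}$ and $h^0(\cF_b)=k+2$ for all $b\in B$. If $\cF_0$ is good for some point $0\in B$, then $\cF_b$ is good for general $b$.
\end{lem}

\begin{proof}
The sheaves $f_*\cF$ and $f_*\omega_{\cC/B}$ are locally free and commute with base change. Thus (a) and (d) are open conditions.

Conditions (b) and (c) are upper bounds for $\dim\ker\mu$ and $\dim\ker\gamma$. Locally, $\Omega_{\cC/B}$ is the cokernel of a map $\cO_\cC\to\cO_\cC^{2}$ that is injective on every fiber, so it is flat over $B$. The targets $f_*\Sym^2\cF$ and $f_*(\Omega_{\cC/B}\otimes\omega_{\cC/B})$ of the relative Petri and Gaussian maps are therefore torsion-free. It follows that the kernels of these maps are subbundles of $\Sym^2f_*\cF$. Their fibers at $0$ are contained in $\ker\mu_{\cF_0}$ and $\ker\gamma_{\cF_0}$, while their fibers at a general point $b$ equal $\ker\mu_{\cF_b}$ and $\ker\gamma_{\cF_b}$.
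\end{proof}

\subsection{Minimal pencils and extensions}\label{ssec:ext}
The construction recalled here is due to Mukai and Voisin \cite{Mu95,V92}. Let $C$ be as in Definition \ref{def:good}, and let $A$ be a line bundle of degree $k+1$ with $h^0(A)=2$. Put $N=\omega_C\otimes A^{-1}$. By Riemann--Roch, $h^0(N)=k$ and $h^0(N^2)=4k-5$. Consider the multiplication map
\[
m_A:\Sym^2H^0(N)\longrightarrow H^0(N^2).
\]
An extension
\begin{equation}\label{eq:ext}
0\longrightarrow A\longrightarrow F\longrightarrow N\longrightarrow0
\end{equation}
has a class $e\in H^1(A\otimes N^{-1})=H^0(N^2)^\vee$. Its coboundary $H^0(N)\to H^1(A)=H^0(N)^\vee$ is the bilinear form $e\circ m_A$. Consequently, $h^0(F)\le k+2$, with equality if and only if $e$ vanishes on $\im(m_A)$.

\begin{lem}\label{lem:corank}
If a good bundle $F$ fits in an extension \eqref{eq:ext}, then the extension does not split and $m_A$ has corank one. In particular, $F$ is the only non-split extension of $N$ by $A$ with $k+2$ sections, up to isomorphism.
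\end{lem}

\begin{proof}
Since $h^0(N)\ge3$, Lemma \ref{lem:finite} shows that the extension does not split. Hence $m_A$ is not surjective. The kernel of $\Sym^2F\to N^2$ is $A\otimes F$. By Riemann--Roch, Serre duality and Lemma \ref{lem:finite},
\[
h^0(A\otimes F)=2k+2+h^0(F\otimes A^{-1})=2k+3.
\]
The image of $\mu_F$ maps into $\im(m_A)$, so $\rk m_A\ge(6k-3)-(2k+3)=4k-6$.
\end{proof}

On a Brill--Noether general curve, $W^1_{k+1}(C)$ is non-empty and each of its points has exactly two sections.

\begin{prop}\label{prop:BNgeneral}
Let $C$ be a smooth Brill--Noether general curve and let $A\in W^1_{k+1}(C)$. Let $F$ be a rank-two bundle with $\det F\cong\omega_C$ and $h^0(F)\ge k+2$.
\begin{itemize}
\item[(i)] If $F$ is semistable, or if $\GG(F)$ is finite, then $F$ is a non-split extension \eqref{eq:ext}.
\item[(ii)] If $F$ is a non-split extension \eqref{eq:ext}, then $F$ is stable.
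\end{itemize}
In particular, $[C]\in\cB_g$ if and only if $m_A$ is not surjective.
\end{prop}

\begin{proof}
We start with a numerical remark. Let $M$ be a line bundle with $\deg M\le g-1$, $h^0(M)\ge2$ and $h^0(M)+h^1(M)\ge k+2$. Then $h^1(M)\ge h^0(M)$ and
\[
(h^0(M)-2)(h^1(M)-2)\le 2k-2(k+2)+4=0.
\]
Hence $h^0(M)=2$, $h^1(M)=k$ and $\deg M=k+1$.

(i) The pencil $A$ has no base points. The base-point-free pencil trick gives $h^0(F\otimes A^{-1})\ge2h^0(F)-h^0(F\otimes A)$, and $h^0(F\otimes A)=2k+2+h^0(F\otimes A^{-1})$. So there is a non-zero map $A\to F$. Let $M$ be the saturation of its image. The quotient $F/M$ is $\omega_C\otimes M^{-1}$, whence $h^0(M)+h^1(M)\ge k+2$.

If $F$ is semistable, the remark gives $M=A$, and the extension does not split because $\deg N>g-1$. If $\GG(F)$ is finite, then $h^0(M)=2$ by Lemma \ref{lem:finite}. Thus $h^1(M)\ge k$, that is, $\deg M\le k+1$, and again $M=A$. The same lemma rules out a splitting.

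(ii) A line subbundle of $F$ of degree at least $g-1$ cannot lie in $A$. It is therefore isomorphic to $N(-Z)$ with $Z$ effective, and $Z\ne0$ since the extension does not split. The quotient $M=A(Z)$ satisfies the hypotheses of the remark. Hence $Z=0$, a contradiction.
\end{proof}

\subsection{$K3$ sections}\label{ssec:K3}
We collect the known results that will be used.

Let $\cP_g$ be the moduli stack of pairs $(S,C)$, where $S$ is a $K3$ surface and $C\subset S$ is a smooth curve of genus $g$ with ample primitive class. It is smooth and irreducible of dimension $g+19$. The kernel of the differential of $\cP_g\to\cM_g$ at $(S,C)$ is $H^1(S,T_S(-C))$, see \cite[Section 5]{Be}. The general fiber of $\cP_g\to\cK_g$ has dimension $3$ for $g=10$, dimension $1$ for $g=12$, and dimension $0$ for $g\ge14$, see \cite{Mu88,CU,CLM,CDS}. In our notation,
\begin{equation}\label{eq:dimK}
\dim\cK_g=3g-3-c_g\qquad\text{for even }g\ge10.
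\end{equation}

Let $(S,L)$ be a polarized $K3$ surface of genus $2k$ with $\Pic(S)=\ZZ L$. Every smooth curve in $|L|$ is Brill--Noether general \cite{La}. The line bundle $L$ is very ample, and $S\subset\PP^g$ is projectively normal, with ideal generated by $\binom{g-2}{2}$ independent quadrics \cite{SD}. There is a unique stable rank-two bundle $E$ on $S$ with $\det E=L$ and $c_2(E)=k+1$, the \emph{Mukai bundle}. It is globally generated, with $h^0(E)=k+2$ and $h^1(E)=h^2(E)=0$, see \cite{La,Mu89,V92,V02}.

\begin{lem}\label{lem:restriction}
The map $d_E$ is surjective. For every smooth $C\in|L|$, the restriction $E_C$ satisfies $H^0(E_C)=H^0(E)$, and $\GG(E_C)$ is finite. The bundle $E_C$ is stable, and it is a non-split extension \eqref{eq:ext} for every $A\in W^1_{k+1}(C)$.
\end{lem}

\begin{proof}
We have $E(-C)\cong E^\vee$ and $H^0(E^\vee)=H^1(E^\vee)=0$, so $H^0(E_C)=H^0(E)$. By stability, no positive power of $L$ maps non-trivially to $E$, hence $\GG(E)$ is empty. Thus $d_E$ defines a finite morphism $\Gr_2(H^0(E))\to|L|$. It is surjective, since both sides have dimension $2k$, and $\GG(E_C)$ is its fiber over $C$. The rest follows from Proposition \ref{prop:BNgeneral}.
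\end{proof}

A very general point of $\cK_g$ is a section of a $K3$ surface of Picard number one. Indeed, the other pairs lie in countably many proper closed substacks of $\cP_g$, and none of these contains a component of a very general fiber of $\cP_g\to\cK_g$.

\section{The universal bundle on a cuspidal curve}\label{sec:cusp}

Rational cuspidal curves were used in Brill--Noether theory by Eisenbud and Harris \cite{EH}. They are the hyperplane sections of the tangent developable of a rational normal curve, and this surface has long served as a substitute for a $K3$ surface in the study of syzygies, see \cite{Ei,AFPRW}. We equip these curves with a substitute for the Mukai bundle. As in \cite{Mu88} and \cite[Section 6]{AS}, it is obtained by restricting the universal bundle to a linear section of a Grassmannian, although here the section is far from transversal.

\subsection{Construction of the bundle}
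In this section we put
\[
V=H^0(\PP^1,\cO(k+1)),\qquad W=H^0(\PP^1,\cO(2k)),
\]
and we write their elements as polynomials in an affine coordinate $z$. The Wronskian
\[
\Wr:\textstyle\bigwedge^2V\longrightarrow W,\qquad s\wedge t\longmapsto st'-ts',
\]
does not vanish on any non-zero decomposable tensor. It thus induces a finite morphism $\Gr_2(V)\to\PP W$, which is surjective for dimension reasons.

Fix $p\in W$ with $g$ distinct zeros $z_1,\dots,z_g\in\CC$. Let $C_0$ be the curve of arithmetic genus $g$ obtained from $\PP^1$ by creating an ordinary cusp at each $z_i$. Its local ring at $z_i$ consists of the functions $f$ with $f'(z_i)=0$. Sections of $\omega_{C_0}$ are differentials with at most double poles at the $z_i$ and no residues. Therefore $h\mapsto d(h/p)$ gives an isomorphism
\[
W/\langle p\rangle\cong H^0(\omega_{C_0}).
\]
Since $\omega_{C_0}$ is globally generated, the surjection $\bigwedge^2V\to W\to H^0(\omega_{C_0})$ defines a morphism $C_0\to\PP(\bigwedge^2V^\vee)$. The identity
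\[
\left(\frac{st'-ts'}{p}\right)'=s\left(\frac{t'}{p}\right)'-t\left(\frac{s'}{p}\right)'
\]
shows that it lands in $\Gr_2(V^\vee)$. We let $F_0$ be the pullback of the universal rank-two quotient of $V$. Then $\det F_0\cong\omega_{C_0}$, and at the generic point the quotient $V\otimes\cO\to F_0$ is given by
\begin{equation}\label{eq:generic}
s\longmapsto\bigl(s,\ (s'/p)'\bigr).
\end{equation}
In particular, $V\subseteq H^0(F_0)$.

\begin{prop}\label{prop:pencils}
The set of line bundles $A$ of degree $k+1$ on $C_0$ with $h^0(A)\ge2$ is finite and non-empty. Each of them has $h^0(A)=2$ and is a subbundle of $F_0$. Moreover, $H^0(F_0)=V$ and $\GG(F_0)$ is finite.
\end{prop}

\begin{proof}
Let $\Sigma\subset\Gr_2(V)$ be the fiber of the Wronski morphism over $[p]$. It is finite and non-empty. A pencil $\Lambda\in\Sigma$ has no base points, since a base point would be a multiple zero of $p$. The map $\PP^1\to\PP^1$ that it defines is ramified at every $z_i$, so it factors through $C_0$. We obtain a line bundle $A_\Lambda$ of degree $k+1$ on $C_0$, generated by $\Lambda$.

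Conversely, let $A$ be a line bundle of degree $k+1$ with $h^0(A)\ge2$. Pulling back to $\PP^1$ embeds $H^0(A)$ in $V$, and the Wronskian of any two sections vanishes at all the $z_i$. So $\Gr_2(H^0(A))\subseteq\Sigma$. It follows that $h^0(A)=2$ and that $A=A_\Lambda$ for $\Lambda=H^0(A)$.

For $\Lambda\in\Sigma$, the image of $\Lambda\otimes\cO\to F_0$ is torsion-free of rank one. By \eqref{eq:generic}, it agrees generically with the quotient $A_\Lambda$ of $\Lambda\otimes\cO$, hence it equals $A_\Lambda$. Again by \eqref{eq:generic}, the evaluation $V\otimes\cO_{\PP^1}\to\cO(k+1)$ factors through the pullback of $F_0$, generically and therefore everywhere. As $\Lambda$ has no base points, $A_\Lambda\to F_0$ is non-zero on every fiber. So $A_\Lambda$ is a subbundle.

The resulting extension \eqref{eq:ext} gives $h^0(F_0)\le k+2$. Hence $H^0(F_0)=V$ and $\GG(F_0)=\Sigma$.
\end{proof}

\subsection{The Petri and Gaussian maps}
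We identify $\Sym^2V$ with the space of symmetric polynomials $\Phi(z,w)$ of degree at most $k+1$ in each variable. For even $m$, let $J_m\subseteq\Sym^2V$ be the subspace of those divisible by $(z-w)^m$. A symmetric polynomial that vanishes on the diagonal is divisible by $(z-w)^2$. Thus $\Phi=(z-w)^m\Psi\in J_m$ belongs to $J_{m+2}$ if and only if $\Psi(z,z)=0$. We have
\[
\dim J_0=\tbinom{k+3}{2},\qquad \dim J_6=\tbinom{k-3}{2},\qquad \dim J_{10}=\begin{cases}\binom{k-7}{2}&\text{if }k\ge7,\\ 0&\text{if }k\le6,\end{cases}
\]
and hence
\begin{equation}\label{eq:dimJ}
\dim J_0/J_6=3g-3,\qquad\dim J_6/J_{10}=c_g.
\end{equation}
Put $u=p/p'$ and $b=\partial-u\,\partial^2$, where $\partial=d/dz$. Since $(s'/p)'=-(p'/p^2)\,b(s)$, the quotient \eqref{eq:generic} is also given generically by $s\mapsto(s,b(s))$.

\begin{prop}\label{prop:petri}
The kernel of $\mu_{F_0}$ is $J_6$.
\end{prop}

\begin{proof}
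Write $b_z$ and $b_w$ for the operator $b$ acting on either variable. Then $\mu_{F_0}(\Phi)=0$ if and only if $\Phi$, $b_w\Phi$ and $b_zb_w\Phi$ vanish on the diagonal. These operators have order at most $4$, so $J_6$ lies in the kernel.

Conversely, the first condition gives $\Phi\in J_2$. If $\Phi=(z-w)^2\Psi$, then $b_w\Phi$ restricts to $-2u\,\Psi(z,z)$, so the second gives $\Phi\in J_4$. If $\Phi=(z-w)^4\Psi$, then $b_zb_w\Phi$ restricts to $24u^2\,\Psi(z,z)$, so the third gives $\Phi\in J_6$.
\end{proof}

The Gaussian of an element of $J_6$ vanishes on the smooth locus of $C_0$. It can nevertheless be a non-zero torsion differential.

\begin{prop}\label{prop:gauss}
The kernel of $\gamma_{F_0}:J_6\to H^0(\Omega_{C_0}\otimes\omega_{C_0})$ is contained in $J_{10}$.
\end{prop}

\begin{proof}
Let $m\in\{6,8\}$, and let $\Phi=(z-w)^m\Psi\in J_m$ satisfy $\gamma_{F_0}(\Phi)=0$. We claim that $\Psi(z_i,z_i)=0$ for every $i$. The polynomial $\Psi(z,z)$ has degree at most $2(k+1-m)<g$, so the claim implies $\Phi\in J_{m+2}$. Applying this for $m=6$ and then for $m=8$ proves the proposition.

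To prove the claim, translate the coordinate so that the given cusp is at $z=0$. Then $u=z+O(z^2)$. The determinant of the sections $1,z\in V$ is $d(1/p)$, which generates $\omega_{C_0}$ at the cusp. So these two sections form a local frame of $F_0$. We have $b(1)=0$ and $b(z)=1$. The coordinates of $s\in V$ in this frame are therefore
\[
a(s):=s-z\,b(s)\quad\text{and}\quad b(s).
\]
In particular, both belong to the local ring of $C_0$. For $i\ge0$ and $j\ge1$ we find
\begin{equation}\label{eq:leading}
a(z^i)=(i-1)^2z^i+O(z^{i+1}),\qquad b(z^j)=j(2-j)z^{j-1}+O(z^j).
\end{equation}

The completed local ring is $R=\CC[[x,y]]/(y^2-x^3)$, where $x=z^2$ and $y=z^3$. The completion of $\Omega_{C_0}$ is
\[
(R\,dx\oplus R\,dy)\big/R\,(2y\,dy-3x^2dx).
\]
Give $x,dx$ weight $2$ and $y,dy$ weight $3$. The relations are homogeneous, of weights $6,8,9,\dots$. Hence $y\,dx$ and $x\,dy$ are independent in weight $5$, and $xy\,dx$ and $x^2dy$ are independent in weight $7$.

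Write $\Phi=\sum\theta_{ij}z^iw^j$. Only terms with $i+j\ge m$ occur, and those with $i+j=m$ add up to $\Psi(0,0)(z-w)^m$. By \eqref{eq:gamma}, we have $\sum\theta_{ij}\,a(z^i)\,d\bigl(b(z^j)\bigr)=0$. By \eqref{eq:leading}, the part of weight $m-1$ of this sum is $\Psi(0,0)\,\tau_m$, where
\[
\tau_m=\sum_{\substack{i+j=m\\ j\ge3,\ i\ne1}}(-1)^j\binom mj(i-1)^2\,j(2-j)\,z^i\,d(z^{j-1}).
\]
Explicitly,
\begin{align*}
\tau_6&=240\,y\,dx-120\,x\,dy-24\,d(xy)\\
&=72\,(3y\,dx-2x\,dy),\\
\tau_8&=2688\,xy\,dx-5040\,x^2dy+3360\,y\,d(x^2)-672\,x\,d(xy)-48\,d(x^2y)\\
&=2880\,x\,(3y\,dx-2x\,dy).
\end{align*}
Both are non-zero, and so $\Psi(0,0)=0$.
\end{proof}

\subsection{The Pl\"ucker map}

\begin{prop}\label{prop:plucker}
The map $\pi_{F_0}$ has rank $\binom{g-2}{2}$.
\end{prop}

\begin{proof}
The map $\pi_{F_0}$ lifts to a map $\widetilde\pi:\bigwedge^4V\to\Sym^2W$, defined by the same formula with $\Wr$ in place of $d_{F_0}$. Identify a product $h_1h_2\in\Sym^2W$ with $h_1(z)h_2(w)+h_2(z)h_1(w)$. By Laplace expansion,
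\[
\widetilde\pi(s_1\wedge\dots\wedge s_4)=\det\bigl(s_i(z),\,s_i'(z),\,s_i(w),\,s_i'(w)\bigr)_{1\le i\le4}.
\]
Write $\det(s_i(t_j))=G(t_1,\dots,t_4)\prod_{i<j}(t_j-t_i)$. The assignment $s_1\wedge\dots\wedge s_4\mapsto G$ identifies $\bigwedge^4V$ with the symmetric polynomials of degree at most $k-2$ in each of four variables. These are the forms of degree $k-2$ on $\PP^4=\Sym^4\PP^1$. Letting the variables collide in pairs, we see that $\widetilde\pi$ sends $G$ to $(z-w)^4\,G(z,z,w,w)$.

Up to the factor $(z-w)^4$, the map $\widetilde\pi$ is thus the restriction of forms of degree $k-2$ to the surface $Y\subset\PP^4$ of squares of binary quadrics. This is the projected Veronese surface. It lies on no quadric, so the map $H^0(\cO_{\PP^4}(2))\to H^0(\cO_Y(2))$ between spaces of dimension $15$ is bijective. Since $H^1(\cO_Y(1))=H^2(\cO_Y)=0$, the ideal sheaf of $Y$ is $3$-regular. Restriction is therefore surjective in every degree $k-2\ge2$, and
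\[
\rk\widetilde\pi=h^0(\PP^2,\cO(2k-4))=\tbinom{g-2}{2}.
\]

The kernel of $\Sym^2W\to\Sym^2(W/\langle p\rangle)$ consists of the polynomials $p(z)h(w)+h(z)p(w)$. Such a polynomial vanishes on the diagonal only if $h=0$. So this kernel meets $\im(\widetilde\pi)$ trivially, and $\rk\pi_{F_0}=\rk\widetilde\pi$.
\end{proof}

Propositions \ref{prop:pencils}--\ref{prop:plucker} and \eqref{eq:dimJ} give the following.

\begin{cor}\label{cor:F0}
The bundle $F_0$ is good.
\end{cor}

\section{From cuspidal curves to $K3$ surfaces}\label{sec:smoothing}

\subsection{Smoothing the curve}
We use the following case of Friedman's smoothing theorem \cite[Theorem 5.10]{Fr}.

\begin{thm}[Friedman]\label{thm:friedman}
Let $X_0=Y_1\cup Y_2$ be the transversal union of two smooth rational surfaces along a smooth elliptic curve $D$ that is anticanonical on both. Assume that $X_0$ is $d$-semistable, that is, $N_{D/Y_1}\otimes N_{D/Y_2}\cong\cO_D$. Then the versal deformation space of $X_0$ has a smooth component $T$ of dimension $20$ with the following properties. The locally trivial $d$-semistable deformations form a smooth divisor $T_0\subset T$, and the fibers over $T\setminus T_0$ are smooth $K3$ surfaces.
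\end{thm}

\begin{prop}\label{prop:limit}
The curve $C_0$ lies in the closure of $\cK_g$ in the stack of reduced connected projective curves of arithmetic genus $g$.
\end{prop}

\begin{proof}
Choose an elliptic curve $D$ and a double cover $\alpha:D\to\PP^1$ that is not branched at any $z_i$. Choose points $P_i\in\alpha^{-1}(z_i)$. Let $\varphi:D\to\PP^1$ be the composite of $\alpha$ with a small non-torsion translation of $D$. The degree-two line bundles
\[
\alpha^*\cO(1),\qquad\varphi^*\cO(1),\qquad \varphi^*\cO(g)\otimes\alpha^*\cO(1-g)
\]
are pairwise non-isomorphic. Let $\beta:D\to\PP^1$ be the map given by the third. Both $(\alpha,\beta)$ and $(\varphi,\alpha)$ embed $D$ in $\PP^1\times\PP^1$ as an anticanonical curve.

Let $P_i'$ be the second point of the fiber of $\varphi$ through $P_i$, and put $z_i'=\alpha(P_i')$. Then $z_i'$ is close to $z_i$, and $z_i'\ne z_i$ because $(\varphi,\alpha)$ is injective. Let $C_\varphi$ be the $g$-nodal curve obtained from $\PP^1$ by identifying $z_i$ with $z_i'$ for all $i$. As $\varphi$ tends to $\alpha$, the points $z_i'$ tend to $z_i$, and the curves $C_\varphi$ specialize to $C_0$ in a flat family. So it suffices to prove that $C_\varphi$ lies in the closure of $\cK_g$.

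\emph{Step 1: a reducible surface.} Let $Y_1=\PP^1\times\PP^1$, with $D$ embedded by $(\alpha,\beta)$. Let $Y_2$ be the blow-up of a second copy of $\PP^1\times\PP^1$, with $D$ embedded by $(\varphi,\alpha)$, at $16$ points of $D$. We take these points to form a general divisor in the linear system of the product of the two normal bundles of $D$. Then $X_0=Y_1\cup_DY_2$ is $d$-semistable.

The line bundles $L_1=\cO(g-1,1)$ on $Y_1$ and $L_2=\cO(g,0)$ on $Y_2$ both restrict to $\varphi^*\cO(g)$ on $D$. They glue to a line bundle $L_0$ on $X_0$ with $L_0^2=2g-2$. Since $L_1(-D)=\cO(g-3,-1)$ has no cohomology, we get
\[
H^0(L_0)=H^0(L_2)=H^0(\PP^1,\cO(g)),\qquad H^1(L_0)=H^2(L_0)=0.
\]
The sections of $L_0$ generate it along $Y_2$. Let $\ell\subset Y_1$ be a fiber of the first projection. Then $L_0|_\ell=\cO_\ell(1)$, and $\varphi$ embeds the length-two scheme $\ell\cap D$ in $\PP^1$. Hence $H^0(L_0)\to H^0(L_0|_\ell)$ is onto. Thus $L_0$ is globally generated.

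Consider the section of $L_0$ given by the polynomial with zeros $\varphi(P_1),\dots,\varphi(P_g)$. On $Y_2$ it vanishes along $g$ disjoint smooth rational curves, the $i$-th of which meets $D$ in $P_i+P_i'$. On $Y_1$ it vanishes along a curve $\Gamma\in|L_1|$ with $\Gamma\cap D=\sum(P_i+P_i')$. This divisor contains no fiber of $\alpha$, so $\Gamma$ contains no fiber $\ell$. Therefore $\Gamma$ is a section of the first projection. We have found a nodal curve in $|L_0|$ whose stable model is $C_\varphi$.

\emph{Step 2: smoothing.} Let $f:\cX\to T$ be the family of Theorem \ref{thm:friedman}, over a small ball. We have $R^1f_*\cO=0$, and $R^2f_*\cO$ is a line bundle that commutes with base change. The class $c_1(L_0)\in H^2(X_0,\ZZ)=H^2(\cX,\ZZ)$ defines a section of $R^2f_*\cO$. Let $Z\ni0$ be its zero locus. By the exponential sequence, $L_0$ extends over any disc $(\Delta,0)\to(Z,0)$.

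We claim that $T_0\not\subseteq Z$. Keep $Y_1$ and $D\subset Y_1$ fixed, and vary $\varphi$ and the $16$ points so that the union remains $d$-semistable. The bundle $\varphi^*\cO(g)$ then moves in $\Pic(D)$. So $\cO(g-1,1)$ and $\cO(g,0)$ no longer agree on $D$, and $L_0$ does not extend. This proves the claim.

As $Z$ has codimension at most one in $T$, and $T_0$ is an irreducible divisor, $Z$ is not contained in $T_0$ near $0$. We can thus deform $(X_0,L_0)$, over a disc, to pairs $(X_t,L_t)$ with $X_t$ a smooth $K3$ surface. All sections of $L_0$ extend, and so $L_t$ is globally generated, with $L_t^2=2g-2$.

The class of $L_t$ is primitive. Indeed, the class of $\ell$ on $Y_1$ and the sum of two exceptional curves on $Y_2$ both have degree $2$ on $D$. By Mayer--Vietoris they come from a class in $H^2(X_0,\ZZ)=H^2(\cX,\ZZ)$. Its intersection number with $c_1(L_0)$ is $1$ on $X_0$, hence also on $X_t$.

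A general member of $|L_t|$ is smooth. Since $(X_t,L_t)$ deforms to a primitively polarized $K3$ surface and $H^1(L_t)=0$, such a member belongs to $\cK_g$. The nodal curve of Step 1 is a limit of these curves, which completes the proof.
\end{proof}

\subsection{Deforming the bundle}

\begin{thm}\label{thm:good}
Let $(S,L)$ be a very general polarized $K3$ surface of genus $g=2k\ge8$, with Mukai bundle $E$. Then $E_C$ is good for every smooth curve $C\in|L|$.
\end{thm}

\begin{proof}
Let $\mathcal{G}\subseteq\cK_g$ be the set of curves that carry a good bundle of the form \eqref{eq:ext}. The triples $(C,A,e)$ form a family of finite type, so $\mathcal{G}$ is constructible. We first show that $\mathcal{G}$ is dense in $\cK_g$.

Suppose it is not. In the base of an algebraic versal deformation of $C_0$, consider the closure of the locus of smooth fibers belonging to $\cK_g$. By Proposition \ref{prop:limit}, it has an irreducible component through the origin, and by versality this component dominates $\cK_g$. Join the origin to a very general point of the component by an irreducible curve, and normalize. After shrinking, we get a flat family $f:\cC\to B$ over a smooth connected curve, with fiber $C_0$ over $0\in B$. Its other fibers are smooth and lie in $\cK_g\setminus\mathcal{G}$. All but countably many of them are sections of $K3$ surfaces of Picard number one.

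Let $A_0$ be one of the line bundles of Proposition \ref{prop:pencils}. After an \'etale base change, the relative Picard scheme $\Pic^{k+1}(\cC/B)$ has a Poincar\'e bundle. The locus $h^0\ge2$ in it is determinantal, and each of its components has dimension at least $(g+1)-2k=1$. Its fiber over $0$ is finite, so a component through $A_0$ dominates $B$. After a further base change and shrinking, $A_0$ extends to a line bundle $\cA$ on $\cC$ with $h^0(\cA_b)=2$ for all $b$.

Put $\cN=\omega_{\cC/B}\otimes\cA^{-1}$. The maps $m_{\cA_b}$ are the fibers of a map of vector bundles
\[
m:\Sym^2f_*\cN\longrightarrow f_*(\cN^2).
\]
By Lemma \ref{lem:restriction}, $m$ fails to be surjective at a very general point, hence at every point. By Corollary \ref{cor:F0} and Lemma \ref{lem:corank}, its corank at $0$ is one. So, near $0$, the annihilator of its image is a line subbundle of $f_*(\cN^2)^\vee=R^1f_*(\cA\otimes\cN^{-1})$. Over an affine neighborhood of $0$, a generator of this line bundle defines an extension
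\[
0\longrightarrow\cA\longrightarrow\cF\longrightarrow\cN\longrightarrow0
\]
that is non-split and has $k+2$ sections on every fiber. By Lemma \ref{lem:corank}, $\cF_0\cong F_0$. By Lemma \ref{lem:open}, $\cF_b$ is good for general $b$. This contradicts the choice of $B$, so $\mathcal{G}$ is dense.

It follows that a very general $(S,L)$ has Picard number one and contains a curve $C\in|L|$ that belongs to $\mathcal{G}$. By Lemmas \ref{lem:corank} and \ref{lem:restriction}, the good bundle on this curve is $E_C$. It remains to check that goodness does not depend on the smooth curve $C\in|L|$. Condition (a) always holds, by Lemma \ref{lem:restriction}. For the other conditions, note that $\mu_{E_C}$, $\gamma_{E_C}$ and $\pi_{E_C}$ are obtained from $\mu_E$, $\gamma_E$ and $\pi_E$ by restriction to $C$. We show that restriction does not change their kernels.

The kernel of $H^0(\Sym^2E)\to H^0(\Sym^2E_C)$ is $H^0(\ad E)$, which vanishes by stability. The kernel of $H^0(\Omega_S\otimes L)\to H^0(\Omega_C\otimes L)$ is $H^0(\Omega_S(\log C))$. It vanishes by the residue sequence, because $H^0(\Omega_S)=0$ and the class of $C$ in $H^1(\Omega_S)$ is non-zero. Finally, a non-zero quadric containing $S\subset\PP^g$ is irreducible, so it does not vanish on the hyperplane spanned by $C$.
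\end{proof}

\section{$K3$ surfaces as linear sections of Grassmannians}\label{sec:linear}

Let $(S,L)$ and $E$ be as in Theorem \ref{thm:good}, and put $V=H^0(E)$. The bundle $E$ defines a morphism $S\to\Gr_2(V^\vee)$. Since $d_E$ is surjective, $\PP^g=\PP(H^0(L)^\vee)$ is a linear subspace of the Pl\"ucker space $\PP(\bigwedge^2V^\vee)$. The morphism is the embedding of $S$ in this subspace given by $|L|$. The next statement extends Mukai's description of $K3$ surfaces of genus $8$ and $10$ to all larger even genera.

\begin{thm}\label{thm:linear}
Let $(S,L)$ be a very general polarized $K3$ surface of genus $g=2k\ge8$. The homogeneous ideal of $S\subset\PP^g$ is generated by the restrictions of the Pl\"ucker quadrics. In particular,
\[
S=\Gr_2(V^\vee)\cap\PP^g
\]
as schemes, and every curve in $|L|$ is the scheme-theoretic intersection of $\Gr_2(V^\vee)$ with a $\PP^{g-1}$.
\end{thm}

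\begin{proof}
The restricted Pl\"ucker quadrics span $\im(\pi_E)$. By Theorem \ref{thm:good}, this space has dimension at least $\binom{g-2}{2}$. It is therefore the space of all quadrics containing $S$, and these generate the ideal, as recalled in \S\ref{ssec:K3}.
\end{proof}

\begin{rem}
The bound $g\ge8$ is sharp, since a general $K3$ surface of genus $6$ needs one quadric in addition to the five Pl\"ucker quadrics. In the proof of Proposition \ref{prop:plucker}, the missing quadric corresponds to the failure of linear normality for the projected Veronese surface.
\end{rem}

\section{The Brill--Noether locus along $K3$ sections}\label{sec:BN}

\subsection{First-order deformations}
Let $F$ be a rank-two bundle with canonical determinant on a smooth curve $C$. Serre duality gives
\[
H^1(T_C)=H^0(\omega_C^2)^\vee,\qquad H^1(\ad F)=H^0(\Sym^2F)^\vee.
\]
Part (ii) of the following lemma is due to Mukai \cite{Mu95} and Bertram--Feinberg \cite{BF}. Part (i) is the rank-two analogue of a computation of Arbarello and Cornalba \cite{AC}.

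\begin{lem}\label{lem:tangent}
Consider a first-order deformation of $(C,F)$ that keeps the determinant canonical and to which all sections of $F$ extend.
\begin{itemize}
\item[(i)] Its Kodaira--Spencer class in $H^1(T_C)$ annihilates $\im(\gamma_F)$.
\item[(ii)] If the deformation of $C$ is trivial, then its class in $H^1(\ad F)$ annihilates $\im(\mu_F)$.
\end{itemize}
\end{lem}

\begin{proof}
Trivialize the deformation on an affine cover of $C$. It is then glued by maps $1+\varepsilon D_{\alpha\beta}$, where the $D_{\alpha\beta}$ are differential operators on $F$ with
\[
D_{\alpha\beta}(fs)=fD_{\alpha\beta}(s)+v_{\alpha\beta}(f)\,s,
\]
and $(v_{\alpha\beta})$ is the Kodaira--Spencer cocycle. A section $s$ extends if and only if $(D_{\alpha\beta}s)$ is a coboundary. Hence, for every $\theta=\sum\theta_{ij}s_i\otimes s_j\in\Sym^2H^0(F)$, the cocycle
\[
\textstyle\sum\theta_{ij}\,s_i\wedge D_{\alpha\beta}s_j
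\]
has class zero in $H^1(\omega_C)$.

Locally, $D_{\alpha\beta}$ differs from $\nabla_{v_{\alpha\beta}}$ by an endomorphism of $F$. So, if $\theta\in\ker(\mu_F)$, the cocycle is the contraction of $v_{\alpha\beta}$ with $\gamma_F(\theta)$. This proves (i). In case (ii) we may take $v_{\alpha\beta}=0$ and the $D_{\alpha\beta}$ to be traceless endomorphisms. The cocycle is then the contraction of $D_{\alpha\beta}$ with $\mu_F(\theta)$.
\end{proof}

\subsection{The main theorem}
We can now answer Question \ref{q:local}.

\begin{thm}\label{thm:main}
Let $(S,L)$ be a very general polarized $K3$ surface of genus $g=2k\ge10$, and let $C\in|L|$ be any smooth curve. There is a Zariski open neighborhood $\mathcal{U}$ of $[C]$ in $\cM_g$ such that, for $[C']\in\mathcal{U}$, the following are equivalent:
\begin{itemize}
\item[(a)] $C'$ is a $K3$ section;
\item[(b)] $C'$ carries a semistable rank-two bundle with canonical determinant and at least $k+2$ sections;
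\item[(c)] $\omega_{C'}\otimes A^{-1}$ is not quadratically normal for some $A\in W^1_{k+1}(C')$;
\item[(d)] $\omega_{C'}\otimes A^{-1}$ is not quadratically normal for every $A\in W^1_{k+1}(C')$.
\end{itemize}
These curves form a smooth closed substack of $\mathcal{U}$ of codimension $c_g$. In particular, $\cK_g$ is an irreducible component of $\cB_g$ for every even $g\ge10$.
\end{thm}

\begin{proof}
We take $\mathcal{U}$ inside the open set of Brill--Noether general curves. Then (b), (c) and (d) are equivalent by Proposition \ref{prop:BNgeneral}.

Choose an \'etale chart $T\to\cM_g$ and a point $0\in T$ over $[C]$. Denote by $\cK_T$ and $\cB_T$ the preimages of $\cK_g$ and $\cB_g$. Let $M\to T$ be the relative moduli space of semistable rank-two bundles with canonical determinant. It is projective over $T$ \cite{Si}. Let $Z\subseteq M$ be the closed subset of classes that have a representative with at least $k+2$ sections. Its image in $T$ is $\cB_T$. In particular $\cB_T$ is closed, and it contains $\cK_T$ by Lemma \ref{lem:restriction}.

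By Theorem \ref{thm:good}, $E_C$ is good. By Proposition \ref{prop:BNgeneral} and Lemma \ref{lem:corank}, the only point of $Z$ over $0$ is the stable bundle $E_C$. Near this point, give $Z$ its determinantal scheme structure. Since $h^0(E_C)=k+2$, its tangent vectors are the first-order deformations considered in Lemma \ref{lem:tangent}.

Stability gives $h^0(\Sym^2E_C)=h^1(\ad E_C)=3g-3$. Conditions (b) and (c) of Definition \ref{def:good} thus say that $\mu_{E_C}$ is surjective and that $\rk\gamma_{E_C}\ge c_g$. By Lemma \ref{lem:tangent}, the tangent space of $Z$ at $E_C$ injects into $H^1(T_C)$, and its dimension is at most $3g-3-c_g$. By \eqref{eq:dimK}, this number is $\dim\cK_g$.

The morphism $Z\to T$ is proper, has a single point over $0$, and is unramified at that point. It is therefore a closed immersion over a neighborhood of $0$. Its image contains $\cK_T$, which passes through $0$, and has embedding dimension at most $\dim\cK_T$ at $0$. Hence the image is smooth at $0$ and coincides with $\cK_T$ nearby. We have shown that $\cB_g=\cK_g$ near $[C]$, and that this locus is smooth there.

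It remains to see that the points of $\cK_g$ near $[C]$ are $K3$ sections, and not just limits of such. The differential of $\cP_g\to\cM_g$ at $(S,C)$ has rank $g+19-h^1(T_S\otimes L^{-1})$, which does not depend on $C\in|L|$. For general $S$ it equals $\dim\cK_g$, by generic smoothness. As $\cK_g$ is smooth at $[C]$, the morphism $\cP_g\to\cK_g$ is smooth at $(S,C)$. Its image therefore contains a neighborhood of $[C]$ in $\cK_g$. Shrinking $\mathcal{U}$, we obtain the equivalence of (a) and (b).
\end{proof}

The proof also identifies the conormal space of $\cK_g$. Note that $\ker(\mu_E)$ is the space of quadrics containing the three-dimensional scroll in $\PP^{k+1}$ defined by $E$.

\begin{cor}
In the setting of Theorem \ref{thm:main}, the Gaussian map $\gamma_E:\ker(\mu_E)\to H^0(S,\Omega_S\otimes L)$ is surjective. The conormal space of $\cK_g$ at $[C]$ is $\im(\gamma_{E_C})\subseteq H^0(\omega_C^2)$.
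\end{cor}

\begin{proof}
By Lemma \ref{lem:tangent}, $\im(\gamma_{E_C})$ lies in the conormal space. The former has dimension at least $c_g$ and the latter has dimension $c_g$, so they agree. By Riemann--Roch and Serre duality,
\[
h^0(\Omega_S\otimes L)=2g-22+h^1(T_S\otimes L^{-1})=2g-22+(g+19-\dim\cK_g)=c_g.
\]
Since $\rk\gamma_E=\rk\gamma_{E_C}=c_g$, the map $\gamma_E$ is onto.
\end{proof}

\begin{rem}\label{rem:excess}
Pairs $(C,F)$ with canonical determinant depend on $6g-6$ parameters, and $k+2$ sections are expected to impose $\binom{k+3}{2}$ conditions \cite{BF,Mu95}. For $g=10,12,14,16$ the expected dimension is $26,30,33,35$, which equals $\dim\cK_g$. For $g\ge18$ it is smaller than $\dim\cK_g=g+19$ by $\binom{k-7}{2}$. Theorem \ref{thm:main} shows that the Brill--Noether scheme is nevertheless generically smooth along $\cK_g$. On the cuspidal curve, the excess is the dimension of the space $J_{10}$.
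\end{rem}

\end{document}
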